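# Roots of braids are unique up to conjugacy: a short proof without the Nielsen–Thurston classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Meneses proved that two braids with equal $k$th powers are conjugate. We give a short proof from standard facts about surfaces. Colouring the strands turns the reducible case into a formal induction. Shortest arcs reduce the periodic case to the reducible one. The remaining case follows from an inequality between increasing maps of the line.

## 1. Introduction

Makanin conjectured, and González-Meneses [GM1] proved, that roots in the braid group $B_n$ are unique up to conjugacy. This is the one-colour case of the following statement, which is better suited to induction.

**Theorem.** *Colour the $n$ base points in any way. Let $\alpha,\beta\in B_n$ preserve the colours and satisfy $\alpha^k=\beta^k$ for some $k\neq0$. Then $c\alpha c^{-1}=\beta$ for some colour-preserving $c\in B_n$.*

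**Previous work.** The proof in [GM1] uses:

- the Nielsen–Thurston classification, with canonical reduction systems and invariant measured foliations;
- the classification of periodic braids, which rests on Nielsen realization and the Kerékjártó–Eilenberg theorem;
- regular forms of reducible braids [GW], and a conjugacy criterion for them;
- the centralizers of periodic braids [BDM].

The survey [GM2, §6] follows the same route. So do Lee and Lee [LL2], who prove a refinement for partially pure braids, and Bonatti and Paris [BP], who treat genus one. Other methods cover special cases. For pure $\alpha,\beta$ one has $\alpha=\beta$, a result of Bardakov that also follows from bi-orderability [KR]. Bessis [Be] treats periodic elements by Garside theory. To my knowledge, every previous proof of the full theorem uses the Nielsen–Thurston classification.

**What is new.** We keep the division into three cases from [GM1], but assume none of the results in the list above.

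1. With colours, the induction hypothesis applies to the braid of tubes as well as to the braids inside them, and *any* common invariant multicurve will do. The reducible case, which occupies most of [GM1], takes half a page and has no subcases (§3).
2. The periodic case needs only one orbit of disjoint arcs, after which the same induction applies (§4).
3. Pseudo-Anosov theory is replaced by a comparison of $\alpha(x)$ and $\beta(x)$ on a line (§5).

The three lemmas used along the way are known in substance. We credit them and prove them in full.

## 2. Standard facts

General references are [FM] for surfaces, [LL1, §3] for (A), and [SW, §2] for the construction in (C), which is due to Nielsen and Thurston.

Let $\Sigma$ be a closed disc with $n\ge3$ holes, carrying a hyperbolic metric with geodesic boundary. Then $B_n$ is the group of homeomorphisms of $\Sigma$ fixing the outer boundary pointwise, up to isotopy through such homeomorphisms. The holes may be permuted and rotated. We compose from right to left and write $Z(f)$ for the centralizer of $f$. The group $B_n$ is torsion-free, and the full twist $T$ is central. A braid is *periodic* if it has a nonzero power in $\langle T\rangle$.

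A *curve* is a closed geodesic in the interior of $\Sigma$, not necessarily simple. Braids act on curves through free homotopy classes, preserving crossing numbers. A *multicurve* is a nonempty set of disjoint simple curves. Arcs have their ends on $\partial\Sigma$, and the ends may slide during isotopies.

**(A) Tubes.** Let $E_1,\dots,E_m$ be disjoint discs that together contain all the holes, with $n_i\ge1$ holes in $E_i$. Choose coordinates in which the discs are round and lie in a row. A braid $f$ permuting them is the same thing as a braid of tubes $\hat f\in B_m$ with $n_{f(i)}=n_i$, together with an arbitrary braid $f_i\in B_{n_i}$ in each tube. Viewing $f_i$ as a map $E_i\to E_{f(i)}$, we have
$$\widehat{fg}=\hat f\hat g,\qquad (fg)_i=f_{g(i)}\,g_i .$$

**(B) Fans.** A *fan* is a system of $d\geq1$ disjoint simple arcs joining the outer boundary to distinct holes. Cutting along it leaves a disc with $n-d$ holes.

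If $n-d\le1$, the stabilizer of the fan in $B_n$ is an infinite cyclic group containing $T$. Indeed, draw the arcs radially and symmetrically, with the remaining hole, if any, at the centre. By the Alexander trick, the stabilizer is generated by the $1/d$ turn.

**(C) The line.** Let $F$ be the free group $\pi_1(\Sigma)$, based on the outer boundary. Choose a basis containing the outer boundary loop $t$. The universal cover of $\Sigma$ is a convex subset of $\mathbb H^2$ bounded by geodesics, the *boundary lines*. One of them, $U_0$, is the axis of $t$. The ideal boundary of the cover is the Cantor set $\partial F$ of infinite reduced words.

A braid $f$ has a lift fixing $U_0$ pointwise. This lift permutes the boundary lines and acts on $\partial F$ by the automorphism $f_*$, preserving the cyclic order. Both actions depend only on the braid, and in both $T$ acts as the deck transformation $t^{\pm1}$.

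Identifying the two ends of each boundary line turns $\partial F$ into a circle. Deleting the point that comes from $U_0$ leaves a line $L\cong\mathbb R$. Thus $B_n$ acts on $L$ by increasing homeomorphisms, and $T$ has no fixed point.

## 3. The induction and the reducible case

We prove the theorem by induction on $n$, for all colourings and all $k$ at once. For $n\le2$ the group is trivial or infinite cyclic, so $\alpha=\beta$. Let $n\ge3$. Replacing $k$ by a multiple, assume that $k>0$ and that
$$\gamma=\alpha^k=\beta^k$$
is a pure braid.

**Case 1: $\alpha$ and $\beta$ preserve a common multicurve.**

Take the discs bounded by its outermost curves, and add a small disc around each remaining hole. Both braids permute these discs $E_1,\dots,E_m$, and $\gamma$ preserves each of them. We have $m<n$ and $n_i<n$ for all $i$.

Colour the tubes by giving $i$ and $j$ the same colour when
$$u\gamma_iu^{-1}=\gamma_j\quad\text{for some colour-preserving braid }u\colon E_i\to E_j. \tag{1}$$
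Since $\alpha$ commutes with $\gamma$, we have $\alpha_i\gamma_i\alpha_i^{-1}=\gamma_{\alpha(i)}$. So $\hat\alpha$ preserves the colours of the tubes, and so does $\hat\beta$. By induction, $\hat c\hat\alpha\hat c^{-1}=\hat\beta$ for some colour-preserving $\hat c\in B_m$. It remains to fill the tubes of $\hat c$.

Consider a cycle of $\hat\alpha$. Its length $r$ divides $k$. Pick $i$ in this cycle and put $j=\hat c(i)$, which lies in a cycle of $\hat\beta$ of length $r$. The braids $A=(\alpha^r)_i$ and $B=(\beta^r)_j$ satisfy $A^{k/r}=\gamma_i$ and $B^{k/r}=\gamma_j$.

The tubes $i$ and $j$ have the same colour, so (1) gives $(uAu^{-1})^{k/r}=B^{k/r}$. By induction again, $vAv^{-1}=B$ for some colour-preserving $v\colon E_i\to E_j$. Define
$$c_{\alpha^s(i)}=(\beta^s)_j\;v\;\big((\alpha^s)_i\big)^{-1}\qquad(s\in\mathbb Z).$$
The right side depends only on $s$ modulo $r$, because $BvA^{-1}=v$. By construction, $c_{\alpha(l)}\alpha_l=\beta_{\hat c(l)}c_l$ for every $l$ in the cycle.

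Doing this for each cycle gives, by (A), a colour-preserving braid $c$ with $c\alpha=\beta c$. This settles Case 1.

## 4. The periodic case

Invariant arc systems for finite groups of mapping classes are well known; see [HOP] for a combinatorial treatment. The version we need follows from the classical trick of exchanging the ends of crossing shortest paths.

**Lemma 1.** *A periodic braid $f$ preserves, up to isotopy, a family of disjoint simple arcs joining the outer boundary to the holes, with at least one arc at each hole.*

*Proof.* Choose $d>0$ with $f^d\in\langle T\rangle$. For a boundary line $U$ over the outer boundary and a boundary line $V$ over a hole, let $[U,V]$ be their common perpendicular, and put
$$D(U,V)=\sum_{s=0}^{d-1}\operatorname{dist}(f^sU,f^sV).$$
This is invariant under deck transformations and under $f$. Call $[U,V]$ *short* if $U$ minimizes $D(\cdot,V)$. The minimum exists for every $V$: modulo the stabilizer of $V$, only finitely many boundary lines lie within a given distance of $V$.

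Suppose that distinct short segments $[U,V]$ and $[U',V']$ meet. Distinct perpendiculars to a line are disjoint, so the four lines are distinct. For four distinct lines, the segments meet exactly when the two pairs are linked in the cyclic order. Hence $[f^sU,f^sV]$ crosses $[f^sU',f^sV']$ for every $s$. Exchanging ends at each crossing and straightening the corners gives
$$D(U',V)+D(U,V')<D(U,V)+D(U',V'),$$
which contradicts shortness. So the short segments project to disjoint simple arcs, and $f$ permutes their isotopy classes. ∎

**Case 2: $\gamma$ is periodic.**

Replacing $k$ by a multiple, assume $\gamma=T^e$. Let $d$ be the least positive integer with $de/k\in\mathbb Z$. As $B_n$ is torsion-free and $T$ is central, $\alpha^d=T^{de/k}=\beta^d$. So we may assume $d>1$.

If $\alpha^s$ fixes two holes, the corresponding strands have linking number $se/k$. This is an integer, so $d$ divides $s$. Consequently an $\alpha$-orbit of holes of length less than $d$ is a single hole, and there is at most one such orbit. The same holds for $\beta$. Since $n\ge3$, some hole $H$ has an orbit of length $d$ under each of $\alpha$ and $\beta$.

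Apply Lemma 1 to each braid, and take the orbit of one arc ending at $H$. This gives an $\alpha$-invariant fan and a $\beta$-invariant fan. Each has $d$ arcs, all ending at holes of the colour of $H$. Cutting along the two fans leaves discs with the same number of holes of each colour, so a colour-preserving braid carries the first fan to the second.

Conjugate $\alpha$ by this braid. This does not change the central element $\alpha^k$, and now $\alpha$ and $\beta$ preserve the same fan. If $n-d\le1$, they lie in an infinite cyclic group by (B), so they are equal. Otherwise both preserve the curve that misses the fan and surrounds the other $n-d$ holes, and Case 1 applies.

## 5. The remaining case

The next lemma is essentially the construction of reduction curves of Birman, Lubotzky and McCarthy [BLM].

**Lemma 2.** *If $f$ is not periodic and some curve has a finite $f$-orbit, then $Z(f)$ preserves a multicurve.*

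*Proof.* Let $\mathcal C$ be the set of curves with finite $f$-orbit. Let $R$ be the set of simple curves $a$ such that $a$ crosses no member of $\mathcal C$, but every curve crossing $a$ does cross a member of $\mathcal C$. Then $R$ is $Z(f)$-invariant and no two of its members cross. We show that $R\neq\emptyset$.

For a connected union $\Gamma$ of finitely many members of $\mathcal C$, let $S(\Gamma)$ be a regular neighbourhood of $\Gamma$ together with those complementary components that are discs. Since $\chi(S(\Gamma))\ge\chi(\Sigma)$, we can choose $\Gamma$ to minimize $\chi(S(\Gamma))$.

Suppose that every boundary circle of $S(\Gamma)$ is parallel to $\partial\Sigma$. Then $\Gamma$ cuts $\Sigma$ into discs and boundary collars. So for each $M$, only finitely many isotopy classes of simple arcs cross $\Gamma$ at most $M$ times. A positive power of $f$ fixes every curve of $\Gamma$, so every simple arc has a finite $f$-orbit. Thus a positive power of $f$ preserves a fan with $n$ arcs. By (B), $f$ is periodic, a contradiction.

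Hence some boundary circle of $S(\Gamma)$ is homotopic to a simple curve $a$. It can be homotoped off $\Gamma$, so $a$ crosses no curve of $\Gamma$. It can also be homotoped into $\Gamma$, so any curve $b$ crossing $a$ crosses a curve of $\Gamma$.

If such a $b$ were in $\mathcal C$, then by minimality $S(\Gamma\cup b)$ would be $S(\Gamma)$ with annuli attached. As $\Sigma$ is planar, each annulus is attached along one end only. So $a$ could be homotoped to the boundary of $S(\Gamma\cup b)$, hence off $b$, which is impossible. Therefore $a\in R$. ∎

A fixed point $x$ of $f$ is *attracting* if $f^j(y)\to x$ for all $y$ near $x$, and *repelling* if it is attracting for $f^{-1}$. The next lemma goes back to Nielsen [N]. The argument with words follows [C, GJLL].

**Lemma 3.** *If $f$ fixes no curve, then every fixed point of $f$ in $L$ is attracting or repelling.*

*Proof.* Let $\varphi=f_*$, which fixes $t$. If $\varphi$ fixed some $w\notin\langle t\rangle$, it would fix the commutator $[t,w]$. This element is nontrivial and null-homologous, so it is not homotopic into $\partial\Sigma$, and it gives a curve fixed by $f$. Hence the fixed subgroup of $\varphi$ is $\langle t\rangle$.

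In particular $f$ preserves no boundary line other than $U_0$, since $\varphi$ would fix a generator of its stabilizer. So a fixed point in $L$ comes from a single infinite word $X\ne t^{\pm\infty}$ with $\varphi X=X$. It suffices to show that $X$ is attracting or repelling in $\partial F$.

Let $w_i$ be the prefix of $X$ of length $i$. If $w_i^{-1}\varphi(w_i)=w_j^{-1}\varphi(w_j)$, then $w_j\in\langle t\rangle w_i$. For a given $i$ this holds for only finitely many $j$, because $X\neq t^{\pm\infty}$. Thus
$$|w_i^{-1}\varphi(w_i)|\to\infty. \tag{2}$$

Write $X\wedge Y$ for the longest common prefix of $X$ and $Y\neq X$. It is the centre of the tripod $(1,X,Y)$ in the Cayley tree. There is a constant $C$ such that
$$X\wedge\varphi Y\ \text{ lies within distance $C$ of }\ \varphi(X\wedge Y). \tag{3}$$
This is bounded cancellation. Indeed, since $\varphi$ is Lipschitz, each of the three sides of the tripod contains a vertex mapped near $X\wedge\varphi Y$. Since $\varphi^{-1}$ is Lipschitz, these three vertices are near each other, and hence near $X\wedge Y$.

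Put $\delta_i=|\varphi(w_i)|-i$. Every $w_i$ has the form $X\wedge Y$, so by (3), $\varphi(w_i)$ is within $C$ of a prefix of $X$. Hence $|w_i^{-1}\varphi(w_i)|\le|\delta_i|+2C$, and (2) gives $|\delta_i|\to\infty$. The differences $\delta_{i+1}-\delta_i$ are bounded, so $\delta_i\to+\infty$ or $\delta_i\to-\infty$.

By (3), if $X\wedge Y=w_i$ then $|X\wedge\varphi Y|-|X\wedge Y|$ is within $C$ of $\delta_i$. So if $\delta_i\to+\infty$, then $\varphi$ strictly lengthens the common prefix with $X$ of every nearby $Y\neq X$, and $X$ is attracting. If $\delta_i\to-\infty$, the same estimate applied to $\varphi^{-1}Y$ shows that $X$ is repelling. ∎

**Case 3: $\gamma$ is not periodic, and $\alpha$ and $\beta$ preserve no common multicurve.**

We show that $\alpha=\beta$. First we claim:

> $(*)$ If $1\ne f\in Z(\gamma)$ has a fixed point in $L$, then its fixed set $\operatorname{Fix}(f)$ is order-isomorphic to $\mathbb Z$, and $f(x)-x$ changes sign at each fixed point.

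Since $\alpha,\beta\in Z(\gamma)$, Lemma 2 shows that no curve has a finite $\gamma$-orbit. The braid $f$ is not periodic, because $B_n$ is torsion-free and nontrivial powers of $T$ have no fixed point. If $f$ fixed a curve, then by Lemma 2 the braid $\gamma\in Z(f)$ would preserve a multicurve, whose curves would have finite $\gamma$-orbits.

So Lemma 3 applies to $f$. It gives the sign changes, and shows that the closed set $\operatorname{Fix}(f)$ is discrete. This set is $T$-invariant, hence unbounded in both directions. This proves $(*)$. Note that any braid commuting with $f$ acts on $\operatorname{Fix}(f)\cong\mathbb Z$ by a shift.

The second ingredient adapts the usual proof that roots are unique in bi-ordered groups:

> $(**)$ There is no nonempty $\beta$-invariant set $P\subseteq L$ on which $\alpha(x)-\beta(x)$ is everywhere positive or everywhere negative.

Indeed, suppose $\alpha>\beta$ on $P$, and let $x\in P$. Inductively,
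$$\alpha^{s+1}(x)\ge\alpha(\beta^s(x))>\beta^{s+1}(x)\qquad(s\ge0),$$
contradicting $\alpha^k=\beta^k$. The other sign is symmetric.

Now suppose that $g=\beta^{-1}\alpha\neq1$. Note that $g\in Z(\gamma)$, and that $g(x)-x$ has the sign of $\alpha(x)-\beta(x)$. By $(**)$ with $P=L$, the braid $g$ has a fixed point. So $\gamma$ and $T$ shift $\operatorname{Fix}(g)\cong\mathbb Z$, say by $p$ and $q\ne0$ respectively. Then
$$h=\gamma^qT^{-p}$$
fixes $\operatorname{Fix}(g)$ pointwise. It commutes with $\alpha$ and $\beta$, and $h\neq1$ because $\gamma$ is not periodic.

In turn, $g$ shifts $\operatorname{Fix}(h)\cong\mathbb Z$ and fixes one of its points, so it fixes them all. Thus $\operatorname{Fix}(g)=\operatorname{Fix}(h)$.

By $(*)$, the functions $g(x)-x$ and $h(x)-x$ have the same zeros and change sign at each of them. So $g(x)-x$ has a constant nonzero sign on the nonempty set
$$P=\{x\in L: h(x)>x\}.$$
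This set is $\beta$-invariant, since $\beta$ is increasing and commutes with $h$. This contradicts $(**)$.

Hence $\alpha=\beta$. The three cases are exhaustive, so the theorem is proved. ∎

**Remark.** The proof is also shorter than the original if one grants the same classical theorems. Lemma 1 is then immediate from the classification of periodic braids. All of §5 reduces to the uniqueness of roots of pseudo-Anosov braids, which takes a few lines given their foliations. What is left is Cases 1 and 2, about a page, in place of §§3, 4.1 and 4.3 of [GM1].

## References

[Be] D. Bessis, *Finite complex reflection arrangements are $K(\pi,1)$*, Ann. of Math. 181 (2015), 809–904.

[BDM] D. Bessis, F. Digne, J. Michel, *Springer theory in braid groups and the Birman–Ko–Lee monoid*, Pacific J. Math. 205 (2002), 287–309.

[BLM] J. Birman, A. Lubotzky, J. McCarthy, *Abelian and solvable subgroups of the mapping class group*, Duke Math. J. 50 (1983), 1107–1120.

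[BP] C. Bonatti, L. Paris, *Roots in the mapping class groups*, Proc. London Math. Soc. 98 (2009), 471–503; arXiv:math/0607278.

[C] D. Cooper, *Automorphisms of free groups have finitely generated fixed point sets*, J. Algebra 111 (1987), 453–456.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[GJLL] D. Gaboriau, A. Jaeger, G. Levitt, M. Lustig, *An index for counting fixed points of automorphisms of free groups*, Duke Math. J. 93 (1998), 425–452.

[GM1] J. González-Meneses, *The $n$th root of a braid is unique up to conjugacy*, Algebr. Geom. Topol. 3 (2003), 1103–1118; arXiv:math/0306070.

[GM2] J. González-Meneses, *Basic results on braid groups*, Ann. Math. Blaise Pascal 18 (2011), 15–59; arXiv:1010.0321.

[GW] J. González-Meneses, B. Wiest, *On the structure of the centralizer of a braid*, Ann. Sci. École Norm. Sup. 37 (2004), 729–757.

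[HOP] S. Hensel, D. Osajda, P. Przytycki, *Realisation and dismantlability*, Geom. Topol. 18 (2014), 2079–2126; arXiv:1205.0513.

[KR] D. Kim, D. Rolfsen, *An ordering for groups of pure braids and fibre-type hyperplane arrangements*, Canad. J. Math. 55 (2003), 822–838.

[LL1] E.-K. Lee, S.-J. Lee, *A Garside-theoretic approach to the reducibility problem in braid groups*, J. Algebra 320 (2008), 783–820.

[LL2] E.-K. Lee, S.-J. Lee, *Uniqueness of roots up to conjugacy for some affine and finite type Artin groups*, Math. Z. 265 (2010), 571–587; arXiv:0711.0091.

[N] J. Nielsen, *Untersuchungen zur Topologie der geschlossenen zweiseitigen Flächen*, I and II, Acta Math. 50 (1927), 189–358, and 53 (1929), 1–76.

[SW] H. Short, B. Wiest, *Orderings of mapping class groups after Thurston*, Enseign. Math. 46 (2000), 279–312; arXiv:math/9907104.
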